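# A short proof of the classification of finite-dimensional irreducible representations of the Yangian of $\mathfrak{osp}_{1|2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molev proved that the finite-dimensional irreducible representations of the Yangian of $\mathfrak{osp}_{1|2}$ are parameterized by monic polynomials. We give a short proof directly from the $RTT$ relation. A pole in the first column of the generator matrix produces a singular vector in the tensor product with the three-dimensional representation. This removes one linear factor of the Drinfeld polynomial, and the theorem follows by induction.

## 1. Introduction

Let $X=\mathrm X(\mathfrak{osp}_{1|2})$ and $Y=\mathrm Y(\mathfrak{osp}_{1|2})$ be the extended Yangian and the Yangian introduced in [1]. Their definitions are recalled in Section 2. A highest weight for $X$ is a triple $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of series in $1+u^{-1}\mathbb C[[u^{-1}]]$ such that

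$$\lambda_1(u)\,\lambda_3(u+\tfrac12)=\lambda_2(u)\,\lambda_2(u+\tfrac12). \tag{1}$$

Write $L(\lambda)$ for the irreducible $X$-module with highest weight $\lambda$.

**Theorem** (Molev [11]).

**(a)** *The module $L(\lambda)$ is finite-dimensional if and only if*
$$\frac{\lambda_2(u)}{\lambda_1(u)}=\frac{P(u+1)}{P(u)}$$
*for some monic polynomial $P$.*

**(b)** *Every finite-dimensional irreducible $X$-module has the form $L(\lambda)$. The assignment $L(\lambda)\mapsto P$ gives a bijection between isomorphism classes of finite-dimensional irreducible $Y$-modules and monic polynomials.*

### Previous work

For Yangians of simple Lie algebras the classification is due to Tarasov [13] and Drinfeld [4]. Gradov and Ilin [6] recently gave a direct proof for $\mathfrak{sl}_2$ by commutator computations, following the approach of Chari and Pressley [3].

The difficult part of the theorem is the "only if" statement in (a). To my knowledge, the only previous proof is Molev's. It has four stages:

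1. Construct infinite-dimensional "small Verma modules", with explicit bases and explicit formulas for the action.
2. Determine their irreducible quotients.
3. Prove a sufficient condition for a tensor product of these quotients to be irreducible.
4. Since not every $L(\lambda)$ is such a tensor product, treat the remaining cases by shifting parameters and studying the weight spaces of a cyclic submodule.

The classification for $\mathfrak{osp}_{1|2n}$ in [12] rests on this result. So does the classification for all orthosymplectic Yangians, recently completed by Huang and Lu [7].

### What is new

The contribution of this paper is the proof. All four stages are replaced by one descent step. Put $\mu=\lambda_2/\lambda_1$.

> If $L(\lambda)$ is finite-dimensional and $\mu\neq1$, then for some $a\in\mathbb C$ the tensor product of $L(\lambda)$ with a three-dimensional module contains a singular vector whose weight $\lambda'$ satisfies
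> $$\frac{\lambda'_2(u)}{\lambda'_1(u)}=\mu(u)\,\frac{u-a-1}{u-a}.$$

This is the content of Lemmas 3 and 4. The step lowers the $\mathfrak{sl}_2$-highest weight by one, so repeating it must lead to $\mu=1$.

The proof needs no explicit bases of modules, no irreducibility results for tensor products, no Drinfeld presentation, and no linear independence of Poincaré–Birkhoff–Witt monomials. Apart from elementary algebra and the representation theory of $\mathfrak{sl}_2$, we quote only two facts, both of which underlie the definitions: the Yang–Baxter equation, and the centrality of the series $c(u)$. Molev's method also gives explicit constructions of modules. These are not part of the theorem, and we do not reprove them.

Several ingredients are classical. The rationality argument in Lemma 3 is the usual one; see [10, Prop. 3.3.1] and [11]. The computation in Lemma 2 and the use of vector representations for the "if" part are as in [2, 12]. Using singularities of $R$-matrices to find submodules of tensor products goes back to the fusion procedure [9]. Leading coefficients of $R$-matrices, and the cancellation of a tensor factor against its dual, are familiar for quantum affine algebras [8]. Here these ideas are applied to a module whose highest weight is not yet known.

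## 2. Definitions and standard facts

Vector spaces and modules are $\mathbb Z_2$-graded, and tensor products follow the sign rule. As usual, we identify modules that differ by a shift of parity.

### The $R$-matrix

Let $V=\mathbb C^{1|2}$ have basis $e_1,e_2,e_3$, where $e_i$ has parity $i \bmod 2$. Put $|ij\rangle=e_i\otimes e_j$ and $\omega=|13\rangle+|22\rangle-|31\rangle$. Define operators on $V\otimes V$ by

$$\mathsf P|ij\rangle=(-1)^{ij}|ji\rangle,\qquad -\mathsf Q|13\rangle=\mathsf Q|22\rangle=\mathsf Q|31\rangle=\omega,\qquad \mathsf Q|ij\rangle=0\ \text{ if } i+j\ne4 .$$

The operator

$$R(z)=1-\frac{\mathsf P}{z}+\frac{\mathsf Q}{z+3/2}$$

satisfies the Yang–Baxter equation [1, 14]:

$$R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v).$$

The relations $\mathsf P^2=1$, $\mathsf{PQ}=\mathsf{QP}=\mathsf Q$ and $\mathsf Q^2=-\mathsf Q$ give

$$R(z)R(-z)=1-z^{-2}. \tag{2}$$

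The operator $R(z)$ preserves the sum of the two indices. From its definition,

$$
\begin{aligned}
R(z)|j1\rangle&=\rho_j(z)\,|j1\rangle+\big(\text{terms } |kl\rangle \text{ with } l\ge2\big),\\
R(z)|j3\rangle&=\rho_{4-j}(z)\,|j3\rangle+\big(\text{terms } |kl\rangle \text{ with } k>j\big),
\end{aligned}\tag{3}
$$

where

$$\rho_1(z)=\frac{z+1}{z},\qquad \rho_2(z)=1,\qquad \rho_3(z)=\frac{z+1/2}{z+3/2}.$$

### The algebras

The superalgebra $X$ is generated by the coefficients of the series $t_{ij}(u)=\delta_{ij}+\sum_{r\ge1}t_{ij}^{(r)}u^{-r}$, of parity $i+j$, where $1\le i,j\le3$. An $X$-module structure on $M$ is the same as an even series $T(u)\in1+u^{-1}\operatorname{End}(V\otimes M)[[u^{-1}]]$, written

$$T(u)(e_j\otimes m)=\sum_i e_i\otimes t_{ij}(u)m,$$

which satisfies

$$R(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u-v) \tag{4}$$

on $V\otimes V\otimes M$. Here $T_b$ acts on the $b$-th copy of $V$ and on $M$. We always expand rational functions of $u-v$ in powers of $u^{-1}$, so their coefficients are polynomials in $v$.

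Put $i'=4-i$, $\theta_1=\theta_2=1$ and $\theta_3=-1$. Entry by entry, (4) gives the defining relations of $X$, in the conventions of [11]:

$$
\begin{aligned}
[t_{ij}(u),t_{kl}(v)]={}&\frac{(-1)^{ij+ik+jk}}{u-v}\big(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\big)\\
&-\frac{\delta_{ki'}}{u-v+3/2}\sum_p(-1)^{i+ij+jp}\,\theta_i\theta_p\,t_{pj}(u)t_{p'l}(v)\\
&+\frac{\delta_{lj'}}{u-v+3/2}\sum_p(-1)^{j+p+ik+jk+ip}\,\theta_j\theta_p\,t_{kp'}(v)t_{ip}(u).
\end{aligned}\tag{5}
$$

The bracket is the supercommutator.

By [1], the coefficients of the series

$$c(u)=t_{33}(u+\tfrac32)t_{11}(u)+t_{32}(u+\tfrac32)t_{12}(u)-t_{31}(u+\tfrac32)t_{13}(u) \tag{6}$$

are central in $X$. (This is the $(3,3)$ entry of the scalar matrix $T(u+\frac32)T^t(u)$.) The Yangian $Y$ is the quotient of $X$ by the relation $c(u)=1$. For its equivalent description as a subalgebra of $X$, see [5, §3.2].

### Two operations on modules

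We can *twist* a module $M$ by a series $f\in1+u^{-1}\mathbb C[[u^{-1}]]$, replacing $T(u)$ with $f(u)T(u)$.

For $a\in\mathbb C$, let $M[a]$ be the space $V\otimes M$ with the action given by

$$T^{[a]}(u)=R_{12}(u-a)\,T_1(u)\qquad\text{on } V\otimes(V\otimes M).$$

This is the tensor product of $M$ with a shifted vector representation. To verify (4), label the new copy of $V$ by $3$ and use the Yang–Baxter equation:

$$R_{12}(R_{13}T_1)(R_{23}T_2)=R_{23}R_{13}R_{12}T_1T_2=(R_{23}T_2)(R_{13}T_1)R_{12}.$$

### Singular vectors

A nonzero homogeneous vector $\xi\in M$ is *singular of weight $\lambda$* if $t_{ij}(u)\xi=0$ for $i<j$ and $t_{jj}(u)\xi=\lambda_j(u)\xi$ for all $j$. Write $\equiv_j$ for equality modulo terms whose first tensor factor is $e_i$ with $i>j$. The conditions then read

$$T(u)(e_j\otimes\xi)\equiv_j\lambda_j(u)\,e_j\otimes\xi\qquad(j=1,2,3). \tag{7}$$

We call $\mu=\lambda_2/\lambda_1$ the *ratio* of $\xi$. Twisting does not change it.

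For $i,j\in\{1,3\}$, the coefficient of $u^{-1}$ in (5) is

$$[t_{ij}^{(1)},t_{kl}(v)]=\delta_{il}t_{kj}(v)-\delta_{kj}t_{il}(v)+\theta_i\theta_j\big(\delta_{ki'}t_{j'l}(v)-\delta_{lj'}t_{ki'}(v)\big).$$

Hence $h=\frac12\big(t_{33}^{(1)}-t_{11}^{(1)}\big)$ satisfies

$$[h,t_{kl}(v)]=(l-k)\,t_{kl}(v),\qquad [t_{13}^{(1)},t_{31}^{(1)}]=4h. \tag{8}$$

In particular, $\frac12t_{13}^{(1)},\,h,\,\frac12t_{31}^{(1)}$ satisfy the relations of $\mathfrak{sl}_2$. Write $M_k$ for the $k$-eigenspace of $h$ in $M$, and $\lambda_i^{(r)}$ for the coefficient of $u^{-r}$ in $\lambda_i(u)$.

**Lemma 1.** *Let $\xi\in M$ be singular of weight $\lambda$, and put $n=\frac12\big(\lambda_3^{(1)}-\lambda_1^{(1)}\big)$.*

1. *If $\dim M<\infty$, then $n$ is a nonnegative integer.*
2. *The module $X\xi$ has a unique irreducible quotient $L(\lambda)$. This quotient depends only on $\lambda$, and it determines $\lambda$.*
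3. *A vector $\eta\in L(\lambda)_{n-1}$ killed by $t_{12}(u)$ and $t_{23}(u)$ is zero.*

*Proof.* The vector $\xi$ is an $\mathfrak{sl}_2$-highest vector of weight $n$. This gives part 1.

Give $t_{ij}^{(r)}$ degree $r$. By (5), the generators supercommute modulo terms of lower degree. So $X=X^-X^0X^+$, where the three unital subalgebras are generated by the $t_{ij}^{(r)}$ with $i>j$, $i=j$ and $i<j$, respectively. By (8),

$$X\xi=\mathbb C\xi\oplus\bigoplus_{k\ge1}(X\xi)_{n-k}.$$

Every proper submodule lies in the second summand, so there is a unique maximal one. The same holds for the universal module generated by a singular vector of weight $\lambda$, so the irreducible quotient depends only on $\lambda$. We recover $\lambda$ from the action on the top eigenspace of $h$. This proves part 2.

In part 3, $\eta$ is also killed by $t_{13}(u)$, because $L(\lambda)_{n+1}=0$. Thus the submodule $X\eta=X^-X^0\eta$ does not contain $\xi$, and so it is zero. ∎

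**Lemma 2.** *A singular vector $\xi$ of weight $\lambda$ satisfies*

$$(u-v)\,t_{23}(u)t_{32}(v)\xi=\big(\lambda_2(u)\lambda_3(v)-\lambda_3(u)\lambda_2(v)\big)\xi, \tag{9}$$

$$(u-v+\tfrac12)\,t_{12}(u)t_{32}(v)\xi=\big(\lambda_2(u)\lambda_2(v)-\lambda_1(u)\lambda_3(v)\big)\xi. \tag{10}$$

*Consequently (1) holds, and the ratio of $\xi$ is $\mu(u)=1+nu^{-1}+\cdots$, with $n$ as in Lemma 1.*

*Proof.* Apply (5) to $\xi$. For $(i,j,k,l)=(2,3,3,2)$ we get (9). For $(i,j,k,l)=(1,2,3,2)$, writing $x=t_{12}(u)t_{32}(v)\xi$, we get

$$(u-v+\tfrac32)\,x=x+\lambda_2(u)\lambda_2(v)\xi-\lambda_1(u)\lambda_3(v)\xi,$$

which is (10). Setting $v=u+\frac12$ in (10) gives (1). The coefficient of $u^{-1}$ in (1) gives $\lambda_1^{(1)}+\lambda_3^{(1)}=2\lambda_2^{(1)}$, so $n=\lambda_2^{(1)}-\lambda_1^{(1)}$. ∎

## 3. The descent step

We first show that, on the highest vector, one can clear the denominators of the second and third columns of $T(v)$ without making the first column polynomial.

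**Lemma 3.** *Let $L=L(\lambda)$ be finite-dimensional, with highest vector $\xi$. Suppose that $\lambda_2=1$ and $\mu\ne1$. Then there is a polynomial $q$ such that*

$$w_j(v):=q(v)\,T(v)(e_j\otimes\xi) \tag{11}$$

*is a polynomial in $v$ for $j=2,3$, but not for $j=1$.*

*Proof.* Since $\lambda_2=1$, relation (1) says that $\lambda_1(u)=\lambda_3(u+\frac12)^{-1}$. Relations (9) and (10) therefore give

$$t_{23}^{(r)}t_{32}^{(s)}\xi=\lambda_3^{(r+s-1)}\xi,\qquad
t_{12}(u)t_{32}(v)\xi=-\lambda_1(u)\,t_{23}(u+\tfrac12)\,t_{32}(v)\xi. \tag{12}$$

For a polynomial $g=\sum_s g_sv^s$, put

$$\eta_g=\sum_s g_s\,t_{32}^{(s+1)}\xi\in L_{n-1}.$$

This is the coefficient of $v^{-1}$ in $g(v)t_{32}(v)\xi$. By the first formula in (12), $t_{23}^{(r)}\eta_g$ equals $\xi$ times the coefficient of $v^{-r}$ in $g(v)\lambda_3(v)$. By the second, $t_{23}(u)\eta_g=0$ implies $t_{12}(u)\eta_g=0$. So Lemma 1(3) yields

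$$\eta_g=0\iff g\lambda_3\ \text{ is a polynomial}. \tag{13}$$

Since $\dim L<\infty$, we have $\eta_g=0$ for some $g\ne0$. Hence $\lambda_3=p/q$ for coprime monic polynomials $p,q$ of the same degree $d$. Applying (13) to $g=v^kq$ for all $k\ge0$ shows that $q(v)t_{32}(v)\xi$ is a polynomial. Therefore both

$$w_2(v)=q(v)\big(e_2\otimes\xi+e_3\otimes t_{32}(v)\xi\big)\qquad\text{and}\qquad w_3(v)=p(v)\,e_3\otimes\xi$$

are polynomials.

Suppose that $w_1(v)$ is also a polynomial. Then so is its coefficient of $e_1\otimes\xi$, namely

$$q(v)\lambda_1(v)=\frac{q(v)\,q(v+\frac12)}{p(v+\frac12)}.$$

By coprimality, $p(v+\frac12)$ divides $q(v)$. Both are monic of degree $d$, so they are equal. It follows that

$$\mu(v)=\frac{q(v)}{q(v+\frac12)}=1-\frac d2\,v^{-1}+\cdots.$$

Thus $n=-d/2$ by Lemma 2. But $n\ge0$ by Lemma 1(1), so $d=0$ and $\mu=1$. This contradicts the hypothesis. ∎

**Lemma 4.** *Let $M$ be a finite-dimensional module, and let $\xi\in M$ be singular of weight $\lambda$ and ratio $\mu$. Suppose that, for some polynomial $q$, the series $w_2,w_3$ defined by (11) are polynomials and $w_1$ is not. Then, for some $a\in\mathbb C$, the module $M[a]$ contains a singular vector with ratio*

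$$\mu(u)\,\frac{u-a-1}{u-a}.$$

*Proof.* The singular vector will be the "leading coefficient of $w_1(v)$ at a pole". We define it in a way that does not require $w_1$ to be rational.

Choose a homogeneous basis of $V\otimes M$. Let $N\subset\mathbb C((v^{-1}))$ be the $\mathbb C[v]$-module generated by $1$ and the coordinates of $w_1(v)$. The quotient $N/\mathbb C[v]$ is nonzero and finitely generated, so it has a simple quotient $\mathbb C[v]/(v-a)$. This gives a nonzero linear map $\varphi:N\to\mathbb C$ such that

$$\varphi(\mathbb C[v])=0,\qquad \varphi(gy)=g(a)\,\varphi(y)\quad\text{for } g\in\mathbb C[v],\ y\in N. \tag{14}$$

Apply $\varphi$ coordinatewise. Then $\varphi(w_2)=\varphi(w_3)=0$. The vector $w:=\varphi(w_1)\in V\otimes M$ is nonzero, since otherwise $\varphi$ would vanish on all the generators of $N$. It is homogeneous because $T(v)$ is even.

By (2) and (4),

$$R(u-v)\,T_1(u)\,T_2(v)\,R(v-u)=\big(1-(u-v)^{-2}\big)\,T_2(v)\,T_1(u).$$

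Apply both sides to $q(v)\,e_j\otimes e_1\otimes\xi$. On the left, use the first line of (3). On the right, use (7) and the fact that $T_2(v)$ does not change the first tensor factor. We obtain

$$
\begin{aligned}
R(u-v)\,T_1(u)\Big(\rho_j(v-u)\,e_j\otimes w_1(v)+\sum_{k}\sum_{l=2,3}b_{kl}(v-u)\,e_k\otimes w_l(v)\Big)\qquad\\
\equiv_j\ \big(1-(u-v)^{-2}\big)\,\lambda_j(u)\;e_j\otimes w_1(v),
\end{aligned}\tag{15}
$$

where the $b_{kl}$ are matrix entries of $R$.

Expand (15) in powers of $u^{-1}$. Every factor other than the $w_l(v)$ has coefficients that are polynomial in $v$. So the coefficient of each power of $u^{-1}$ has coordinates in $N$, and we may apply $\varphi$ to it. By (14), this kills the terms containing $w_2$ or $w_3$, replaces $w_1(v)$ with $w$, and sets $v=a$ elsewhere. The result is

$$T^{[a]}(u)(e_j\otimes w)\ \equiv_j\ \frac{\big(1-(u-a)^{-2}\big)\,\lambda_j(u)}{\rho_j(a-u)}\;e_j\otimes w\qquad(j=1,2,3).$$

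By (7), $w$ is a singular vector of $M[a]$. Its ratio is

$$\mu(u)\,\frac{\rho_1(a-u)}{\rho_2(a-u)}=\mu(u)\,\frac{u-a-1}{u-a}.\qquad∎$$

**Example.** Take $M=V$ with $T(u)=R(u)$ and $\xi=e_3$. Then $\mu(u)=(u+\frac32)/(u+\frac12)$ and $q(v)=v$. The series $w_1(v)=vR(v)|13\rangle$ has a pole at $a=-\frac32$, with residue $\frac32\omega$. Lemma 4 produces the singular vector $\omega\in V\otimes V$, whose ratio is $1$.

## 4. Proof of the theorem

### Part (a)

Let $\mathcal S$ be the set of ratios of singular vectors in finite-dimensional $X$-modules. By (1), a highest weight is determined by its ratio up to twisting. So, by Lemma 1(2), a finite-dimensional irreducible module of highest weight $\lambda$ exists if and only if $\lambda_2/\lambda_1\in\mathcal S$. We must show that

$$\mathcal S=\{P(u+1)/P(u)\ :\ P\text{ monic}\}.$$

*Necessity.* Let $\mu=1+nu^{-1}+\cdots$ belong to $\mathcal S$, and suppose that $\mu\ne1$. After twisting, $\mu$ is the ratio of a finite-dimensional $L(\lambda)$ with $\lambda_2=1$. Lemmas 3 and 4 give $a\in\mathbb C$ such that

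$$\mu(u)\,\frac{u-a-1}{u-a}=1+(n-1)u^{-1}+\cdots$$

also belongs to $\mathcal S$. By Lemmas 1 and 2, the coefficient of $u^{-1}$ in any element of $\mathcal S$ is a nonnegative integer. So the process terminates, and it can terminate only at the series $1$, after exactly $n$ steps. If $a_1,\dots,a_n$ are the numbers obtained, then

$$\mu(u)=\prod_{i=1}^n\frac{u-a_i}{u-a_i-1}=\frac{P(u+1)}{P(u)},\qquad P(u)=\prod_{i=1}^n(u-a_i-1).$$

*Sufficiency.* The trivial module shows that $1\in\mathcal S$. Suppose that $\xi\in M$ is singular of weight $\lambda$ and ratio $\mu$. By (7) and the second line of (3),

$$T^{[a]}(u)(e_j\otimes e_3\otimes\xi)\equiv_j\rho_{4-j}(u-a)\,\lambda_j(u)\;e_j\otimes e_3\otimes\xi .$$

So $e_3\otimes\xi$ is singular in $M[a]$, with ratio

$$\mu(u)\,\frac{u-a+3/2}{u-a+1/2}.$$

Since $a$ is arbitrary, induction on $\deg P$ gives $P(u+1)/P(u)\in\mathcal S$ for every monic $P$. ∎

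### Part (b)

This part is standard, and we include a proof for completeness.

*Existence of a singular vector.* Let $M$ be a finite-dimensional irreducible $X$-module, and let $U$ be the eigenspace of $h$ with the largest eigenvalue. By (8), $U$ is killed by the $t_{ij}(u)$ with $i<j$ and is preserved by the $t_{ii}(u)$. We claim that the $t_{ii}(u)$ commute on $U$.

Fix $s$, and order the vectors $|ik\rangle$ with $i+k=s$ by increasing $i$. Let $A$, $B$ and $R_s$ be the corresponding diagonal blocks of $T_1(u)T_2(v)$, $T_2(v)T_1(u)$ and $R(u-v)$. In row $|ik\rangle$ and column $|jl\rangle$, the entries of $A$ and $B$ are

$$\pm\,t_{ij}(u)t_{kl}(v)\qquad\text{and}\qquad\pm\,t_{kl}(v)t_{ij}(u),$$

with plus signs on the diagonal. These entries preserve $U$, and we restrict them to $U$. Then $A$ is upper triangular and $B$ is lower triangular. Since $R$ is block diagonal, (4) gives $R_sA=BR_s$.

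The leading principal minors of $R_s$ are nonzero, because $R(z)\to1$ as $z\to\infty$. Hence $R_s=R^-R^+$, where $R^-$ and $R^+$ are invertible lower and upper triangular matrices over $\mathbb C(u-v)$. Thus

$$R^+A\,(R^+)^{-1}=(R^-)^{-1}B\,R^-.$$

Since $R^\pm$ have scalar entries, the left side has the same diagonal as $A$, and the right side has the same diagonal as $B$. So $t_{ii}(u)t_{kk}(v)=t_{kk}(v)t_{ii}(u)$ on $U$, as claimed.

The coefficients of the $t_{ii}(u)$ are even, so they have a homogeneous common eigenvector in $U$. This vector is singular. By Lemmas 1 and 2, $M\cong L(\lambda)$ for a unique $\lambda$, and this $\lambda$ satisfies (1).

*Passage to $Y$.* The quotient $P(u+1)/P(u)$ determines the monic polynomial $P$, because a periodic rational function is constant. By part (a), monic polynomials therefore parameterize the finite-dimensional irreducible $X$-modules up to twisting.

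By (6), the central series $c(u)$ acts on $L(\lambda)$ by the scalar series $\lambda_1(u)\lambda_3(u+\frac32)$. Twisting by $f$ multiplies this by $f(u)f(u+\frac32)$. The map $f(u)\mapsto f(u)f(u+\frac32)$ is a bijection of $1+u^{-1}\mathbb C[[u^{-1}]]$, since the coefficient of $u^{-r}$ in the product is $2f^{(r)}$ plus a polynomial in $f^{(1)},\dots,f^{(r-1)}$.

Hence each twisting class contains exactly one module on which $c(u)=1$, that is, exactly one $Y$-module. ∎

## References

1. D. Arnaudon, J. Avan, N. Crampé, L. Frappat, E. Ragoucy, *$R$-matrix presentation for super-Yangians $Y(\mathrm{osp}(m|2n))$*, J. Math. Phys. **44** (2003), 302–308.
2. D. Arnaudon, A. Molev, E. Ragoucy, *On the $R$-matrix realization of Yangians and their representations*, Ann. Henri Poincaré **7** (2006), 1269–1325.
3. V. Chari, A. Pressley, *Quantum affine algebras*, Comm. Math. Phys. **142** (1991), 261–283.
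4. V. G. Drinfeld, *A new realization of Yangians and quantized affine algebras*, Soviet Math. Dokl. **36** (1988), 212–216.
5. R. Frassek, A. Tsymbaliuk, *Orthosymplectic Yangians*, Lett. Math. Phys. **115** (2025), article 43.
6. M. Gradov, A. Ilin, *Finite-dimensional irreducible representations of Yangians*, arXiv:2610.39589.
7. B. Huang, K. Lu, *Finite-dimensional irreducible representations of the super Yangians of types B and D*, arXiv:2612.03857.
8. S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, *Simplicity of heads and socles of tensor products*, Compos. Math. **151** (2015), 377–396.
9. P. P. Kulish, N. Yu. Reshetikhin, E. K. Sklyanin, *Yang–Baxter equation and representation theory: I*, Lett. Math. Phys. **5** (1981), 393–403.
10. A. Molev, *Yangians and classical Lie algebras*, Math. Surveys Monogr. 143, AMS, 2007.
11. A. I. Molev, *Representations of the orthosymplectic Yangian*, arXiv:2108.10104.
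12. A. I. Molev, *Representations of the Yangians associated with Lie superalgebras $\mathfrak{osp}(1|2n)$*, arXiv:2109.02361.
13. V. O. Tarasov, *Irreducible monodromy matrices for the $R$-matrix of the $XXZ$-model and lattice local quantum Hamiltonians*, Theor. Math. Phys. **63** (1985), 440–454.
14. A. B. Zamolodchikov, Al. B. Zamolodchikov, *Factorized $S$-matrices in two dimensions as the exact solutions of certain relativistic quantum field models*, Ann. Phys. **120** (1979), 253–291.
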